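\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[An elementary proof of Larsen's theorem]
{An elementary proof of Larsen's Mordell--Weil theorem over torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field. Larsen proved that,
over the field generated by all its torsion points, the Mordell--Weil
group of $A$ is free modulo torsion. The known proofs rest on Serre's
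theorems on homotheties and on the independence of $\ell$-adic
representations, and hence on theorems of Faltings and Bogomolov. We give
a short proof that uses none of these. Its arithmetic inputs are the
ordinary Mordell--Weil theorem and Weil's theorem on Frobenius
eigenvalues. The rest is elementary group theory and linear algebra.
\end{abstract}
\maketitle

\section{Introduction}

Let $A\ne0$ be an abelian variety over a number field $K$. Put
\[
d=2\dim A,\qquad A_\tor=A(\overline K)_\tor\cong(\Q/\Z)^d,\qquad
K^\tor=K(A_\tor),\qquad G=\Gal(K^\tor/K).
\]
Thus $G$ is a closed subgroup of $\prod_\ell\GL(T_\ell)$, where
$T_\ell\cong\Z_\ell^d$ is the $\ell$-adic Tate module.

\begin{theorem}[Larsen {\cite[Theorem 3.1]{La}}]
$A(K^\tor)\cong M\oplus(\Q/\Z)^{2\dim A}$ with $M$ free abelian.
\end{theorem}

\subsection*{Known proofs}
Larsen uses Lazard's cohomology of $\ell$-adic Lie groups, Faltings's
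semisimplicity theorem, the homothety theorems of Bogomolov and Serre, and
Serre's independence theorem. The simplest earlier proof that I know is
that of Bays, Hart and Pillay \cite[Lemma A.7]{BHP}, which Im and Larsen
\cite[Proposition 2.3]{IL} extended to finitely generated fields of
characteristic zero. It deduces the Theorem from the following statement
about continuous cohomology.

\begin{proposition}
$H^1(G,A_\tor)$ is killed by a positive integer.
\end{proposition}

There the Proposition follows in a few lines from Serre's theorem that $G$
contains the $k$-th powers of all scalars in $\widehat\Z^\times$, for some
$k\ge1$ \cite[pp.~92--93]{Se86}. All the difficulty lies in that citation.
Its proof uses Faltings's theorems, Hodge--Tate theory, Raynaud's results
on tame inertia, algebraic envelopes of the mod $\ell$ Galois images, and
the independence of the $\ell$-adic representations.

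\subsection*{What is new}
We prove the Proposition directly, in Sections \ref{s:frob}--\ref{s:large}.
We need no scalars or other central elements in $G$, no semisimplicity, no
independence theorem, and no theory of Lie groups or algebraic groups. The
only information about $G$ that we use is the characteristic polynomials
of two of its elements. The argument is longer than a citation of Serre's
theorem, but it replaces that theorem and everything behind it by a few
elementary lemmas, all proved here. The arithmetic inputs are two
classical theorems.

\begin{itemize}
\item[(MW)] $A(L)$ is finitely generated for every finite extension $L/K$.
\item[(W)] Let $\sigma\in G$ be a Frobenius element at a prime of good
reduction with residue field $\F_q$. For $\ell\nmid q$, the characteristic
polynomial of $\sigma$ on $T_\ell$ lies in $\Z[X]$, does not depend on
$\ell$, and has all its complex roots of absolute value $\sqrt q$
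(Weil; see \cite[Theorem 19.1]{Mi} and \cite[\S1]{ST}).
\end{itemize}

We also use three textbook facts. Sylow's theorems hold for profinite
groups \cite[I.1.4]{SeGC}. A representation of a finite $\ell$-group over
an algebraically closed field of characteristic zero is given, in some
basis, by monomial matrices \cite[\S8.5]{SeLR}. A nonzero polynomial of
degree at most $\delta$ has at most $\delta\ell^{r-1}$ zeros in
$\F_\ell^r$.

\subsection*{The idea and its sources}
The eigenvalues of Frobenius on $T_\ell$ have absolute value $\sqrt q$. Its
eigenvalues on the layers of $G$, where it acts by conjugation, have
absolute value $1$. A suitably normalized cocycle intertwines the two
actions, so it is killed by a fixed resultant. For a single $\ell$ and
$\Q_\ell$-coefficients, this comparison of eigenvalues is due to Serre
\cite{Se71}. Our contribution is to carry it out integrally, uniformly in
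$\ell$, and on the whole adelic group $G$.

Taking logarithms of unipotent elements in Lemma \ref{l:log} is Nori's
idea \cite{No}. Lemma \ref{l:poly} adapts the usual proof of the Jacobian
criterion in large characteristic (see \cite{DGW,BMS}). The reduction in
Section \ref{s:red} is known \cite{BHP,IL}, and its last step goes back to
Pontryagin.

\section{The Proposition implies the Theorem}\label{s:red}

For a number field $L$ with $K\subset L\subset K^\tor$, let
\[
\Lambda_L=\{P\in A(K^\tor): nP\in A(L)\text{ for some }n\ge1\}.
\]
If $P\in\Lambda_L$, then $g\mapsto gP-P$ is a cocycle on $\Gal(K^\tor/L)$
with values in $A_\tor$. Since $L^\tor=K^\tor$, the Proposition for $A/L$
gives $m\ge1$ with $m\Lambda_L\subset A(L)+A_\tor$. Multiplication by $m$
therefore embeds $\Lambda_L/A_\tor$ in $(A(L)+A_\tor)/A_\tor$. By (MW),
$\Lambda_L/A_\tor$ is finitely generated.

Write $K^\tor$ as a union of number fields
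$K=L_1\subset L_2\subset\cdots$. Put $\Lambda_0=A_\tor$ and
$\Lambda_i=\Lambda_{L_i}$. Each $\Lambda_i/\Lambda_{i-1}$ is finitely
generated and torsion-free, so $\Lambda_i=\Lambda_{i-1}\oplus M_i$ with
$M_i$ free. Hence
$A(K^\tor)=\bigcup_i\Lambda_i=A_\tor\oplus\bigoplus_{i\ge1}M_i$. \qed

\section{Frobenius and normalized cocycles}\label{s:frob}

Put $e=d!$. For $\sigma$ as in (W), with eigenvalues
$\alpha_1,\dots,\alpha_d$, define
\[
Q(X)=\prod_{i,j}(\alpha_jX-\alpha_i)\in\Z[X],\qquad
R_\sigma=\prod_k e\,(\alpha_k^e-1)\,Q(\alpha_k)\in\Z .
\]
The roots of $(X^e-1)Q(X)$ lie on the unit circle and the $\alpha_k$ do
not, so $R_\sigma\ne0$. Choose Frobenius elements at two good primes of
different residue characteristics, and let $R\neq 0$ be the product of the
two integers $R_\sigma$.

Now fix a prime $\ell$, and let $\sigma$ be one of these two elements whose
residue characteristic is not $\ell$. Write $\Ad\sigma$ for conjugation by
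$\sigma$. Then:
\begin{itemize}
\item[(F1)] $Q(\Ad\sigma)=0$ on $\End(T_\ell)$.
\item[(F2)] A point of $A[\ell^\infty]$ that is killed by $Q(\sigma)$, or
by $e(\sigma^e-1)$, is killed by $R$.
\end{itemize}
Indeed, (F1) is the Cayley--Hamilton theorem, since $\Ad\sigma$ has
eigenvalues $\alpha_i/\alpha_j$. For (F2), multiply by the adjugate of
$e(\sigma^e-1)Q(\sigma)\in\End(T_\ell)$, an operator with determinant
$R_\sigma$.

Let $C_\ell$ be the group of locally constant maps
$c\colon G\to A[\ell^\infty]$ such that
\[
c(gh)=c(g)+g\,c(h)\quad(g,h\in G),\qquad c(\sigma)=0.
\]
Each $c$ takes finitely many values, so it has $\ell$-power order. Since
$1$ is not an eigenvalue of $\sigma$, the map $\sigma-1$ is surjective on
$A[\ell^\infty]=(T_\ell\otimes\Q)/T_\ell$. So every cocycle with values in
$A[\ell^\infty]$ differs by a coboundary from an element of $C_\ell$. As
$H^1(G,A_\tor)=\bigoplus_\ell H^1(G,A[\ell^\infty])$, the Proposition
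follows from two assertions:
\begin{itemize}
\item[(A)] for every $\ell$, the group $C_\ell$ has finite exponent;
\item[(B)] for all large $\ell$, the group $C_\ell$ has no element of order
$\ell$, and so is zero.
\end{itemize}

We record two formal properties of $c\in C_\ell$. First, the identity
$c(gxg^{-1})=g\,c(x)+(1-gxg^{-1})c(g)$ shows that
\begin{equation}\label{e:conj}
c(gxg^{-1})=g\,c(x)\quad
\text{if $g=\sigma$, or if $x$ acts trivially on $T_\ell$.}
\end{equation}
Second,
\begin{equation}\label{e:avg}
\text{if $c$ vanishes on a subgroup $U\subset G$ of finite index $k$,
then $kRc=0$.}
\end{equation}
Indeed, $c$ is then constant on each coset $hU$, and
$b=\sum_{h\in G/U}c(h)$ satisfies $kc(g)=b-gb$ for all $g$. Taking
$g=\sigma$ gives $\sigma b=b$, so $Rb=0$ by (F2).

For $1\le n\le\infty$, let $N_n$ be the kernel of the action of $G$ on
$A[\ell^n]$. We treat in turn the layers $N_\infty$, $N_1/N_\infty$ and
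$G/N_1$.

\section{The primes other than $\ell$}

\begin{lemma}\label{l:other}
If $c\in C_\ell$, then $Rc$ vanishes on $N_\infty$, and hence on $N_m$ for
some finite $m$.
\end{lemma}

\begin{proof}
On $N_\infty$ the map $c$ is a continuous homomorphism onto a finite
$\ell$-group. So $c(N_\infty)=c(S)$, where $S$ is a Sylow pro-$\ell$
subgroup of $N_\infty$. As $\sigma S\sigma^{-1}$ is another Sylow subgroup
of $N_\infty$, some $\tau\in N_\infty\sigma$ normalizes $S$.

We claim that $\tau^e$ commutes with $x^e$ for every $x\in S$. It suffices
to check this on each $T_p$. On $T_\ell$, the element $x$ acts trivially.
For $p\ne\ell$, the image of $S$ in $\GL(T_p)$ is a finite $\ell$-group,
because it meets the open pro-$p$ subgroup $1+p\End(T_p)$ trivially. So $S$
acts by monomial matrices in some basis of
$T_p\otimes_{\Z_p}\overline{\Q}_p$, and in this basis all the $x^e$ are
diagonal. The element $\tau$ normalizes the set $\{x^e:x\in S\}$, so it
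permutes the simultaneous eigenspaces of that set. There are at most $d$ of
these, so $\tau^e$ preserves each one. This proves the claim.

By \eqref{e:conj}, for $x\in S$ we get
\[
e\,c(x)=c(x^e)=c(\tau^ex^e\tau^{-e})=\tau^ec(x^e)=e\,\sigma^ec(x).
\]
Hence $Rc(x)=0$ by (F2). Finally, the zero set of $Rc$ is open and contains
$N_\infty=\bigcap_mN_m$, so by compactness it contains some $N_m$.
\end{proof}

\section{Congruence subgroups and the proof of (A)}

For $n\ge a\ge1$, sending an element that acts on $T_\ell$ as $1+\ell^nX$
to the class of $X$ defines an injective homomorphism
\begin{equation}\label{e:layer}
N_n/N_{n+a}\hookrightarrow\End(T_\ell)/\ell^a\End(T_\ell),
\end{equation}
which commutes with $\Ad\sigma$.

\begin{lemma}\label{l:layer}
Let $c\in C_\ell$ and $n\ge a\ge1$. If $\ell^ac(N_n)=0$ and
$c(N_{n+a})=0$, then $Rc(N_n)=0$.
\end{lemma}

\begin{proof}
Since $N_n$ fixes $A[\ell^a]$, the map $c$ induces a homomorphism
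$N_n/N_{n+a}\to A[\ell^a]$. By \eqref{e:conj} it intertwines $\Ad\sigma$
with $\sigma$. By \eqref{e:layer} and (F1), its source is killed by
$Q(\Ad\sigma)$. So its image is killed by $Q(\sigma)$, and (F2) applies.
\end{proof}

\begin{proof}[Proof of \textup{(A)}]
Choose $a$ with $\ell^a\nmid R$. For $m\ge2$ we have
\[
(1+\ell^mX)^\ell\equiv1+\ell^{m+1}X\pmod{\ell^{m+2}}.
\]
So the images of the groups $N_m/N_{m+1}$ in the finite group
$\End(T_\ell)/\ell\End(T_\ell)$ increase with $m\ge2$. Fix $n\ge\max(a,2)$
such that they are constant for $m\ge n$. The same congruence then gives
\begin{equation}\label{e:power}
N_{m+a}=\{x^{\ell^a}y: x\in N_m,\ y\in N_{m+a+1}\}\qquad(m\ge n).
\end{equation}

Let $c\in C_\ell$. We claim that $\ell^aRc(N_n)=0$. If not, there is a
multiple $c'$ of $Rc$ such that the largest order of a point of $c'(N_n)$
is exactly $\ell^a$. On $N_n$, the map $c'$ is a homomorphism that kills
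$\ell^a$-th powers. By \eqref{e:power} and Lemma \ref{l:other},
\[
c'(N_{n+a})=c'(N_{n+a+1})=\cdots=0 .
\]
Lemma \ref{l:layer} gives $Rc'(N_n)=0$, contradicting $\ell^a\nmid R$. This
proves the claim. Since $a$ and $n$ do not depend on $c$, \eqref{e:avg}
shows that $[G:N_n]\,\ell^aR^2$ kills $C_\ell$.
\end{proof}

\section{The image modulo $\ell$ and the proof of (B)}\label{s:large}

To treat $G/N_1$ in the same way, we show that a cocycle on it has a
``derivative'' when $\ell$ is large (Lemma \ref{l:log}). The following
lemma takes the place of the implicit function theorem. We write $\nabla$
for the formal gradient with respect to $t=(t_1,\dots,t_r)$.

\begin{lemma}\label{l:poly}
For $r,D\ge1$ there is $B=B(r,D)$ with the following property. Let
$\ell>B$, and let $f_0,f_1,\dots,f_s\in\F_\ell[t]$ have degree at most $D$.
Suppose that $\nabla f_0$ lies in the $\F_\ell(t)$-span of
$\nabla f_1,\dots,\nabla f_s$. Then, after at most $B\ell^{r-1}$ points are
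removed from $\F_\ell^r$, the function $f_0$ takes at most $B$ values on
each fibre of $(f_1,\dots,f_s)$.
\end{lemma}

\begin{proof}
Discarding some $f_i$ only enlarges the fibres, so we may assume that
$\nabla f_1,\dots,\nabla f_s$ are independent. Choose $f_{s+1},\dots,f_r$
among the $t_j$ so that $\nabla f_1,\dots,\nabla f_r$ is a basis of
$\F_\ell(t)^r$. The $\binom{E+r+1}{r+1}$ monomials of degree at most $E$ in
$f_0,\dots,f_r$ lie in a space of dimension $\binom{DE+r}{r}$. For a
suitable $E=E(r,D)$ the first number exceeds the second. So
$\Phi(f_0,\dots,f_r)=0$ for some nonzero $\Phi\in\F_\ell[Y_0,\dots,Y_r]$ of
degree at most $E$. Take such a $\Phi$ of least degree, and put $B=DE$.

Let $\Phi_i=(\partial\Phi/\partial Y_i)(f_0,\dots,f_r)\in\F_\ell[t]$. If
$\Phi_i=0$, then $\partial\Phi/\partial Y_i=0$ by minimality, and so $Y_i$
does not occur in $\Phi$, because $\ell>E$. The chain rule gives
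$\sum_{i=0}^r\Phi_i\nabla f_i=0$. Hence $\Phi_i=0$ for $i>s$, and $\Phi$
involves only $Y_0,\dots,Y_s$. Also $\Phi_0\ne0$, since otherwise every
$\Phi_i$ would vanish and $\Phi$ would be a nonzero constant.

Remove the at most $B\ell^{r-1}$ zeros of $\Phi_0$. At a remaining point
$t$, the value $f_0(t)$ is a root of $\Phi(Y_0,f_1(t),\dots,f_s(t))$. This
polynomial in $Y_0$ is nonzero, as its derivative at $f_0(t)$ is
$\Phi_0(t)$. So it has at most $E$ roots.
\end{proof}

Let $\ell>d$. For unipotent $u\in\GL_{d+1}(\F_\ell)$ we define $\log u$,
and the exponential of its multiples, by the usual series truncated after
degree $d$. Then $u^t=\exp(t\log u)$ for $t\in\Z$. Let $\pi$ send a square
matrix of size $d+1$ to its upper left $d\times d$ block.

\begin{lemma}\label{l:log}
Let $\ell$ be large in terms of $d$. Let $H\subset\GL_{d+1}(\F_\ell)$ be a
group of matrices with last row $(0,\dots,0,1)$, and let $\h$ be the span
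of the logarithms of its unipotent elements. If $\pi$ is injective on $H$,
then it is injective on $\h$.
\end{lemma}

\begin{proof}
The space $\h$ is stable under conjugation by $H$. Put
$r=\dim\h\le(d+1)^2$ and $s=\dim\pi(\h)$; we may assume $r\ge1$. Choose
unipotent $u_1,\dots,u_r\in H$ whose logarithms $X_i$ form a basis of $\h$,
and put
\[
\phi(t)=\exp(t_1X_1)\cdots\exp(t_rX_r),\qquad\psi(t)=\pi(\phi(t)).
\]
Their entries are polynomials of degree at most $dr$, and
$\phi(\F_\ell^r)\subset H$. We make two observations.

(i) The matrices $\partial_i\phi(0)=X_i$ are independent. So the gradients
of the entries of $\phi$ span $\F_\ell(t)^r$, and in particular each
$\nabla t_j$ lies in their span.

(ii) For $t\in\F_\ell^r$ we have $\partial_i\phi(t)=hX_ih^{-1}\phi(t)$,
where $h=u_1^{t_1}\cdots u_{i-1}^{t_{i-1}}\in H$. Hence
$\partial_i\psi(t)\in\pi(\h)\psi(t)$, and the Jacobian matrix of $\psi$ has
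rank at most $s$ at every point of $\F_\ell^r$. Its minors have degree less
than $\ell$, so its rank over $\F_\ell(t)$ is also at most $s$. We may thus
select at most $s$ entries of $\psi$ whose gradients span the gradients of
all its entries.

Apply Lemma \ref{l:poly}, with $B=B(r,dr)$, to the $r$ coordinates in (i)
and to the $d^2$ entries in (ii). Remove all the exceptional points from
$\F_\ell^r$, and count the points $t$ that remain. The tuple of selected
entries takes at most $\ell^s$ values. Given this tuple, there are at most
$B^{d^2}$ possibilities for $\psi(t)$. Next, $\psi(t)$ determines
$\phi(t)$, because $\pi$ is injective on $H$. Given $\phi(t)$, there are at
most $B^r$ possibilities for $t$. Therefore
\[
\ell^r-(d^2+r)B\,\ell^{r-1}\le B^{d^2+r}\ell^s .
\]
For $\ell$ large in terms of $d$, this forces $s=r$.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Let $\ell\nmid R$ be large enough for Lemma \ref{l:log}, and let
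$c\in C_\ell$ take values in $A[\ell]\cong\F_\ell^d$. By Lemma
\ref{l:other}, $c$ vanishes on some $N_m$. By Lemma \ref{l:layer} with
$a=1$ and descending induction, it vanishes on $N_1$. So $\pi$ is injective
on the image $H$ of the homomorphism
\[
\rho\colon G\to\GL_{d+1}(\F_\ell),\qquad
\rho(g)=\begin{pmatrix}g|_{A[\ell]}&c(g)\\0&1\end{pmatrix}.
\]
By Lemma \ref{l:log}, $\pi$ is injective on $\h$.

The operator $Q(\Ad\rho(\sigma))$ preserves $\h$. Since $c(\sigma)=0$, (F1)
shows that it acts on $\h$ by
\[
\begin{pmatrix}X&w\\0&0\end{pmatrix}\longmapsto
\begin{pmatrix}0&Q(\sigma)w\\0&0\end{pmatrix}.
\]
The right side lies in $\h\cap\ker\pi=0$. So $Q(\sigma)w=0$, and $w=0$ by
(F2). Exponentiating, we see that $c(g)=0$ whenever $\rho(g)$ is unipotent.
In particular $c$ vanishes on the preimage of a Sylow $\ell$-subgroup of
$H$. This preimage has index prime to $\ell$ in $G$, so $c=0$ by
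\eqref{e:avg}.
\end{proof}

This completes the proof of the Proposition, and hence of the Theorem.

\begin{remark}
The proof applies unchanged when $K$ is finitely generated over $\Q$, as in
\cite{IL}: (MW) is then N\'eron's theorem, and the Frobenius elements are
taken at two closed points of a model of $K$. When $K$ is finitely
generated of characteristic $p$, Sections \ref{s:frob}--\ref{s:large}, with
a single Frobenius element, prove the Proposition with $A_\tor$ replaced by
its prime-to-$p$ part, both in the coefficients and in the definition of
$G$. In that setting the homothety theorem is false, as Zarhin observed.
See \cite{BP} for this, and for vanishing theorems at large $\ell$ obtained
by constructing other central elements.
\end{remark}

\end{document}
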